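\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\def\B{\mathbf{B}}
\def\Q{\mathbf{Q}}
\def\Id{\mathbf{I}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\rb{\mathbf{r}}
\def\ab{\mathbf{a}}
\def\eb{\mathbf{e}}
\def\hb{\mathbf{h}}
\def\db{\mathbf{d}}
\def\qb{\mathbf{q}}
\def\mub{\boldsymbol{\mu}}
\def\xib{\boldsymbol{\xi}}
\def\xh{\hat{\mathbf{x}}}
\def\xm{\hat{\mathbf{x}}^{\rm mmse}}
\def\Obs{\mathcal{O}}
\def\MMSE{\mathsf{MMSE}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Bayes Optimality of Postulated MAP Estimation \\ and Applications to Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

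\begin{document}
\maketitle

\begin{abstract}
Regularized least squares, or maximum a posteriori (MAP) estimation under a postulated prior, is the usual substitute for the posterior mean in linear inverse problems. With a convex regularizer it is known to be strictly suboptimal in general. This paper proves that for Gaussian measurement matrices the loss disappears once convexity is dropped. If the proximal map of the regularizer is the minimum mean-squared error (MMSE) denoiser at a suitable noise level, then the global minimizer is asymptotically equal to the posterior mean. The regularizer does not depend on the matrix. The result holds for every i.i.d.\ sub-Gaussian prior and every measurement ratio, at all noise levels other than phase transition points, including the regime where message passing is suboptimal. It shows that the replica symmetric decoupling prediction is exact for this generally nonconvex estimator. Optimality also holds for dependent priors such as Markov chains and Lipschitz generative models.

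The proof rests on a second result. For an arbitrary prior on $\R^n$, the global minimum of the Thouless--Anderson--Palmer free energy equals the negative log-evidence, up to an explicit sublinear error. The main tool is a Kraft inequality for regularized least squares.
\end{abstract}

\section{Introduction}

Let an unknown vector $\x\in\R^n$ with prior $\pi$ be observed through
\begin{equation}\label{eq:model}
 \y=\A\x+\w,
\end{equation}
where $\A\in\R^{m\times n}$ is a known random matrix and $\w$ is white Gaussian noise of variance $\sigma^2$. The smallest mean-squared error (MSE) is attained by the posterior mean $\xm=\E[\x\mid\A,\y]$, which is an $n$-dimensional integral. In practice one usually solves an optimization problem instead:
\begin{equation}\label{eq:pmap}
 \xh\in\argmin_{\x'\in\R^n}\Big[\frac{1}{2\sigma^2}\|\y-\A\x'\|^2+f(\x')\Big].
\end{equation}
Rangan, Fletcher and Goyal~\cite{RFG} call \eqref{eq:pmap} a \emph{postulated MAP estimator}. Using the replica method under replica symmetry (RS), they predicted that for separable $f$ it decouples into scalar MAP estimators in Gaussian noise. For a Bernoulli--Gaussian signal, their formulas put zero norm regularization 1 to 2~dB above the MMSE, and lasso a further 2 to 2.5~dB above that. They also cautioned that RS may fail, in particular for estimators that cannot be simulated.

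This leaves a basic question. Is some gap to the MMSE inherent in replacing integration by optimization, or does it only reflect the choice of $f$? We show that it only reflects the choice of $f$. Let $g_\tau$ be the MMSE denoiser for $\pi$ in white Gaussian noise of variance $\tau$, and let $f_\tau$ be the function whose proximal map is $g_\tau$. Our results are as follows.
\begin{itemize}
\item \emph{Optimality:} For a suitable $\tau$, which can be selected from the data, any global minimizer of \eqref{eq:pmap} with $f=f_\tau$ satisfies $\E\|\xh-\xm\|^2=o(n)$. The prior need not be log-concave or a product. We assume only that it has a concentration property and that the noise level is not a phase transition point.
\item \emph{Decoupling:} For i.i.d.\ priors, $f_\tau$ is separable and the RS prediction of~\cite{RFG} is exact for it.
\item \emph{A variational formula:} For every prior with finite second moment, the minimum value in \eqref{eq:pmap}, with an explicit constant added and optimized over $\tau$, gives the log-evidence up to $O(m^{5/6})$. In one direction the error is only $O(\log m)$.
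\end{itemize}
No replica assumption is used. The results concern global minimizers, and we do not claim that these can always be computed efficiently.

\subsection{Earlier Work on MAP and MMSE Estimation}

The replica predictions of Tanaka~\cite{Tanaka} and of Guo and Verd\'u~\cite{GuoV} for the MMSE with an i.i.d.\ prior have been proved~\cite{ReevesP,BKMMZ}. So have the predictions of~\cite{RFG} for convex regularizers~\cite{BayatiM,TAH}.

The regularizer $f_\tau$ is not new. Gribonval~\cite{Gribonval} showed that the MMSE denoiser is a proximal map. The extension to inverse problems in~\cite{GribonvalM} represents the posterior mean exactly, but with a regularizer that depends on $\A$. Advani and Ganguli~\cite{AdvaniG} argued, through message passing, that $f_\tau$ attains the MMSE for log-concave i.i.d.\ priors; see~\cite{BBEY} for the corresponding choice of loss function. Celentano and Montanari~\cite{CelentanoM} proved that convex regularizers fall strictly short of the MMSE when the prior, smoothed by the effective noise, is not log-concave. Such barriers have since been studied for rotationally invariant matrices~\cite{TanYR}. The nonconvex case is thus exactly the one that is needed to close the gap.

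For nonconvex regularizers, RS cannot be taken for granted. Replica calculations indicate that it fails for the zero norm~\cite{BMS}. Vilucchio \emph{et al.}~\cite{Vilucchio} prove RS formulas for weakly convex regularizers, provided that a global solution of an auxiliary scalar problem passes regularity and stability tests. Message passing can also be used to describe particular stationary points~\cite{LiuAP}. To our knowledge, global optimality of $f_\tau$ for general priors was open, even in the i.i.d.\ case.

\subsection{Connections to the TAP Free Energy}

The Thouless--Anderson--Palmer (TAP) free energy for \eqref{eq:model} was proposed as a variational approximation to the log-evidence in~\cite{KMTZ}. Qiu and Sen~\cite{QiuS} proved the resulting formula for the uniform prior on a sphere at high noise, and Yu and Zou~\cite{YuZ} removed the noise condition for that prior. For i.i.d.\ priors, Celentano, Fan, Lin and Mei~\cite{CFLM} proved that the TAP free energy has a \emph{local} minimizer that describes the posterior marginals. The obstacle to a global statement is that, unlike the naive mean-field functional, the TAP functional is not a deterministic bound on the evidence. It could therefore have spurious minima that are too low. Theorem~\ref{thm:tap} excludes these for all priors at once.

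\subsection{Methods}

We treat the minimum value in \eqref{eq:pmap} as a code length for $\y$. If it satisfies Kraft's inequality, it cannot be much shorter than the ideal code length. This reasoning is standard in minimum description length theory~\cite{BarronC}. The Kraft sum here is a Shtarkov integral, or Wills functional~\cite{Mourtada}. We bound it with Gordon's inequality~\cite{Gordon}, in the exponential form used by Stojnic~\cite{Stojnic}. The matching bound is an information-theoretic version of the many-replica argument of Subag~\cite{Subag} and of Chen, Panchenko and Subag~\cite{CPS}. It uses weak side information to decorrelate the posterior, as in~\cite{Montanari,Eldan}.

\subsection{Outline}

Section~\ref{sec:model} specifies the model, and Section~\ref{sec:review} reviews the regularizer $f_\tau$ and the replica formula. The main results are stated in Section~\ref{sec:main} and applied to compressed sensing in Section~\ref{sec:cs}. Section~\ref{sec:concl} concludes. All proofs are in the appendices, starting with an overview in Appendix~\ref{app:overview}.

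\section{Estimation Problem and Assumptions}\label{sec:model}

The following conditions on \eqref{eq:model} hold throughout.
\begin{itemize}
\item[(a)] The entries of $\A$ are i.i.d.\ $\mathcal N(0,1/m)$.
\item[(b)] The noise is $\w\sim\mathcal N(0,\sigma^2\Id_m)$ with $\sigma>0$.
\item[(c)] The signal $\x$ has a distribution $\pi$ on $\R^n$ with $\E\|\x\|^2\le Pm$.
\item[(d)] $\A$, $\x$ and $\w$ are independent.
\end{itemize}
In asymptotic statements, $\sigma$ and $P$ are fixed, $n/m\to\beta\in(0,\infty)$, and $\pi$ depends on $n$. Known scale factors on the components, as in~\cite{RFG}, can be absorbed into $\pi$.

Write $\MMSE=\E\|\x-\xm\|^2$ and $I_n(\sigma)=I(\x;\A,\y)$. Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, and $o_P$, $O_P$ denote orders in probability. Up to an additive constant, the negative log-evidence is
\begin{equation}\label{eq:U}
 U=-\log\int e^{-\|\y-\A\x'\|^2/(2\sigma^2)}\,\pi(d\x')
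  =-\log p(\y\mid\A)-\frac m2\log(2\pi\sigma^2).
\end{equation}
It satisfies $U\ge0$ and
\begin{equation}\label{eq:EU}
 \E U=I_n(\sigma)+\frac m2,\qquad I_n(\sigma)\le\frac{mP}{2\sigma^2}.
\end{equation}
For a probability measure $\nu$ on $\R^n$ with finite second moment, $\mub(\nu)$ denotes its mean and $V(\nu)=\int\|\x'-\mub(\nu)\|^2\nu(d\x')$ its total variance.

\section{Review of Denoising and the Replica Formula}\label{sec:review}

\subsection{The MMSE Denoiser as a MAP Estimator}

For $\tau>0$ and $\z\in\R^n$, let
\[
 Z_\tau(\z)=\int e^{-\|\z-\x'\|^2/(2\tau)}\pi(d\x'),\qquad
 \pi_\z(d\x')=\frac{e^{-\|\z-\x'\|^2/(2\tau)}}{Z_\tau(\z)}\,\pi(d\x'),\qquad
 g_\tau(\z)=\mub(\pi_\z).
\]
Thus $\pi_\z$ is the posterior, and $g_\tau$ the MMSE denoiser, in white Gaussian noise of variance $\tau$. Define
\begin{equation}\label{eq:f}
 f_\tau(\x')=\sup_{\z\in\R^n}\Big[-\log Z_\tau(\z)-\frac{\|\z-\x'\|^2}{2\tau}\Big]\in[0,\infty].
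\end{equation}
Then $g_\tau(\z)$ is the unique minimizer of $\|\z-\x'\|^2/(2\tau)+f_\tau(\x')$; see~\cite{Gribonval} and Lemma~\ref{lem:f}. The postulated MAP objective studied in this paper is
\begin{equation}\label{eq:H}
 H_\tau(\x')=\frac1{2\sigma^2}\|\y-\A\x'\|^2+f_\tau(\x').
\end{equation}
If $\pi$ is a product measure, then $f_\tau$ is a sum of scalar functions of the form \eqref{eq:f}. For i.i.d.\ priors we also write $f_\tau$, $g_\tau$, $Z_\tau$ and $\pi_z$ for the scalar objects.

\subsection{The Replica Formula for I.I.D.\ Priors}

Let the components of $\x$ be i.i.d.\ with a nondegenerate sub-Gaussian law $p_0$. For independent $x\sim p_0$ and $v\sim\mathcal N(0,1)$, put
\[
 \Phi(\sigma,\tau)=\beta\,I(x;x+\sqrt\tau\,v)+\frac12\Big(\log\frac\tau{\sigma^2}+\frac{\sigma^2}\tau-1\Big).
\]
It is known~\cite{BKMMZ} (see also~\cite{ReevesP}) that for every $\sigma>0$,
\begin{equation}\label{eq:replica}
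 \lim_{n\to\infty}I_n(\sigma)/m=\min_{\tau>0}\Phi(\sigma,\tau).
\end{equation}
Every minimizer solves
\begin{equation}\label{eq:fix}
 \tau=\sigma^2+\beta\,\E|x-g_\tau(x+\sqrt\tau\,v)|^2 .
\end{equation}
We use \eqref{eq:replica} only for Theorem~\ref{thm:iid}.

\section{Analysis of Postulated MAP Estimators via Code Lengths}\label{sec:main}

\subsection{A Variational Formula for the Evidence}

For $\nu$ with finite second moment, define the TAP free energy
\begin{equation}\label{eq:F}
 F(\nu)=D(\nu\|\pi)+\frac{\|\y-\A\mub(\nu)\|^2}{2\sigma^2}+\frac m2\log\Big(1+\frac{V(\nu)}{m\sigma^2}\Big),
 \qquad F^*=\inf_\nu F(\nu).
\end{equation}
If $\pi$ is a product, the infimum may be restricted to product measures, which gives the usual TAP variational problem. Also set
\[
 c_\tau=\frac m2\Big(\log\frac\tau{\sigma^2}+\frac{\sigma^2}\tau-1\Big)\ge0,\qquad
 F^*_\tau=c_\tau+\inf_{\x'}H_\tau(\x').
\]
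Lemma~\ref{lem:f} shows that $F^*=\inf_\tau F_\tau^*$. Minimizing the TAP free energy is therefore the same as solving \eqref{eq:pmap} with $f=f_\tau$ and then optimizing over $\tau$.

\begin{theorem}\label{thm:tap}
Let $n\le\beta m$, and let $\pi$ be any prior with $\E\|\x\|^2\le Pm$. Then
\begin{align}
 \E\,(U-F^*)_+&\le2\log\big(4+2\sqrt m\,(1+P/\sigma^2)\big),\label{eq:tapa}\\
 \E\,|U-F^*|&\le C\,(1+P/\sigma^2)\,m^{5/6},\label{eq:tapb}
\end{align}
where $C$ depends only on $\beta$.
\end{theorem}
\begin{IEEEproof} See Appendices~\ref{app:kraft} and~\ref{app:trial}. \end{IEEEproof}

The infimum in \eqref{eq:F} is unrestricted. In particular, no stability condition of Plefka type is imposed on $\nu$.

\subsection{Bayes Optimality}

To pass from the minimum value to the minimizer we need two assumptions.

\begin{assumption}\label{as:conc}
The prior is concentrated, in the sense that
\begin{gather}
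 \sup_{\psi:\R^n\to\R,\ 1\text{-Lipschitz}}\E\,|\psi(\x)-\E\psi(\x)|=o(\sqrt m),\label{eq:levy}\\
 \lim_{t\downarrow0}\limsup_{n\to\infty}\frac1{tm}\log\E\,e^{t(\|\x\|^2-\E\|\x\|^2)}=0.\label{eq:energy}
\end{gather}
\end{assumption}

\begin{assumption}\label{as:reg}
The limit $i(\sigma')=\lim_n I_n(\sigma')/m$ exists for all $\sigma'$ near $\sigma$, and $i$ is differentiable at $\sigma$.
\end{assumption}

Examples satisfying Assumption~\ref{as:conc} are given in Section~\ref{sec:cs}. Assumption~\ref{as:reg} says that $\sigma$ is not a first-order phase transition point. It is generic. Indeed, $I_n/m$ is concave in $1/\sigma^2$ and locally bounded by \eqref{eq:EU}. Hence every sequence of priors has a subsequence along which the assumption holds for all but countably many $\sigma$.

The parameter $\tau$ can be chosen from the data. On the grid $\tau_k=\sigma^2e^{k/\sqrt m}$, $k=0,1,\ldots$, let
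\begin{equation}\label{eq:tauhat}
 \hat\tau=\max\Big\{\tau_k:\ F^*_{\tau_k}\le\min_jF^*_{\tau_j}+m^{6/7}\Big\}.
\end{equation}
This is well defined because $F^*_\tau\ge c_\tau\to\infty$ as $\tau\to\infty$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:conc} and~\ref{as:reg}:
\begin{itemize}
\item[(a)] The number $\eta=1+\sigma i'(\sigma)$ lies in $(0,1]$, and $\sigma^2+\MMSE/m\to\tau_*:=\sigma^2/\eta$.
\item[(b)] Let $\tau$ be either a deterministic sequence tending to $\tau_*$ or the choice \eqref{eq:tauhat}. Let $\xh=\xh(\A,\y)$ be any estimator with $H_\tau(\xh)\le\inf H_\tau+\delta_nm$, where $\delta_n\to0$ is deterministic. Then
\[
 \lim_{n\to\infty}\frac1n\E\|\xh-\xm\|^2=0 .
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof} See Appendices~\ref{app:loc} and~\ref{app:main}. \end{IEEEproof}

Part (b) covers exact global minimizers and shows that their MSE is $\MMSE+o(n)$. In the terminology of~\cite{GuoV,RFG}, $\tau_*$ is the effective noise level and $\eta$ is the multiuser efficiency.

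\section{Analysis of Compressed Sensing}\label{sec:cs}

\subsection{Decoupling for I.I.D.\ Priors}

\begin{theorem}\label{thm:iid}
Let the components of $\x$ be i.i.d.\ with a nondegenerate sub-Gaussian law $p_0$. Suppose that $\Phi(\sigma,\cdot)$ has a unique minimizer $\tau_*$; for each $\beta$ this excludes at most countably many $\sigma$. Let $\xh=\xh(\A,\y)$ minimize
\[
 \frac1{2\sigma^2}\|\y-\A\x'\|^2+\sum_{j=1}^nf_{\tau_*}(x_j')
\]
to within a deterministic tolerance $o(n)$. Let $x\sim p_0$ and $v\sim\mathcal N(0,1)$ be independent, and put $z=x+\sqrt{\tau_*}\,v$. Then:
\begin{itemize}
\item[(a)] $n^{-1}\E\|\xh-\xm\|^2\to0$ and $n^{-1}\E\|\xh-\x\|^2\to\E|x-g_{\tau_*}(z)|^2$.
\item[(b)] For an independent uniform index $j$, the pair $(x_j,\hat x_j)$ converges in distribution to $(x,g_{\tau_*}(z))$.
\end{itemize}
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:iid}. \end{IEEEproof}

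If $\xh$ is equivariant under permutations of the columns of $\A$, then (b) also holds for any deterministic index. Since $g_{\tau_*}$ is the scalar MAP estimator for $f_{\tau_*}$, part (b) is the RS postulated MAP decoupling property of~\cite{RFG}. In the notation there, $\gamma=\sigma^2$ and $\sigma^2_{\rm eff,map}=\gamma_p=\tau_*$, and both fixed-point equations reduce to \eqref{eq:fix}.

Equation \eqref{eq:fix} can have several solutions. Bayesian approximate message passing, started without side information, reaches the largest one. The estimator in Theorem~\ref{thm:iid} attains the one that minimizes $\Phi$, also when the two differ.

\subsection{Bernoulli--Gaussian Distribution}

The first experiment in~\cite{RFG} uses $p_0=0.9\,\delta_0+0.1\,\mathcal N(0,1)$, $\sigma^2=0.01$ and $\beta\le3$. By \eqref{eq:fix}, $\tau_*\le0.31$. Differentiating the proximal relation gives
\[
 f_\tau''(g_\tau(z))=\frac1{\var(x\mid z)}-\frac1\tau .
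\]
At a point $z$ where the two mixture components have equal posterior probability,
\[
 \frac{\var(x\mid z)}\tau=\frac{1+\log\big(9\sqrt{1+1/\tau}\big)}{2(1+\tau)}>1\qquad\text{for }\tau\le0.31.
\]
So $f_{\tau_*}$ is nonconvex over the whole range of that experiment. By Theorem~\ref{thm:iid}, away from phase transitions it removes the entire gap to the MMSE reported there.

\subsection{Dependent Priors}

Assumption~\ref{as:conc} does not require independence. Lemma~\ref{lem:examples} verifies it for irreducible aperiodic Markov chains on a finite alphabet. It also verifies it for generative priors, in which $\x$ is the image of a standard Gaussian vector under a map with bounded Lipschitz constant.

The first-order condition for a minimizer of \eqref{eq:H} is
\[
 \xh=g_\tau\Big(\xh+\frac\tau{\sigma^2}\A^{T}(\y-\A\xh)\Big).
\]
This is the fixed-point equation of plug-and-play reconstruction with an MMSE denoiser~\cite{PnP,XuPnP}. Theorem~\ref{thm:main} says that, with this step size and the right $\tau$, the fixed point with the smallest objective is asymptotically the posterior mean.

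\section{Conclusions and Future Work}\label{sec:concl}

With Gaussian measurements, postulated MAP estimation loses nothing asymptotically relative to MMSE estimation. The optimal regularizer depends on the prior only through the denoising problem at one noise level, and the optimal value of the objective gives the log-evidence.

Several questions remain. Our proofs use Gaussian matrices and positive noise, so they do not cover the general i.i.d.\ matrices of~\cite{RFG} or noiseless measurements. We have not tried to optimize the exponent $5/6$. Finally, where message passing is suboptimal, Theorem~\ref{thm:iid} shows that minimizing one explicit separably regularized objective to within $o(n)$ would outperform it. The conjectured hardness of that regime therefore implies average-case hardness of this optimization problem.

\appendices

\section{Proof Overview}\label{app:overview}

Appendix~\ref{app:kraft} shows that $e^{-F^*}$ is, up to a small factor, a subprobability density in $\y$. Hence $F^*$ is at least the ideal code length under \emph{any} law of $\y$ given $\A$. Appendix~\ref{app:trial} constructs a trial measure showing that this bound is tight under the true law. Appendix~\ref{app:loc} then perturbs the law. The bound continues to hold and is tight at the unperturbed point, so the two sides must have equal derivatives there. This determines the correlation of every near-minimizer with $\x$, from which Appendix~\ref{app:main} obtains the MSE.

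We first relate $F$ to $H_\tau$. Put
\begin{gather*}
 F_\tau(\nu)=D(\nu\|\pi)+\frac{V(\nu)}{2\tau}+\frac{\|\y-\A\mub(\nu)\|^2}{2\sigma^2}+c_\tau,\\
 \tau(\nu)=\sigma^2+V(\nu)/m,\qquad \omega(u)=u-1-\log u\ge0 .
\end{gather*}
Direct calculation gives
\begin{equation}\label{eq:lin}
 F_\tau(\nu)=F(\nu)+\frac m2\,\omega\big(\tau(\nu)/\tau\big).
\end{equation}
Let $k(\nu)=\lceil\sqrt m\log(\tau(\nu)/\sigma^2)\rceil$. Since $\omega(e^{-a})\le a^2/2$ for $a\ge0$, and $F(\nu)\ge\frac m2\log(\tau(\nu)/\sigma^2)$,
\begin{equation}\label{eq:grid}
 \tau_{k(\nu)}\ge\tau(\nu),\qquad F_{\tau_{k(\nu)}}(\nu)\le F(\nu)+\tfrac14,\qquad k(\nu)+1\le2+2F(\nu)/\sqrt m .
\end{equation}

\begin{lemma}\label{lem:f}
For any prior $\pi$ and any $\tau>0$:
\begin{itemize}
\item[(a)] $f_\tau(\mub(\nu))\le D(\nu\|\pi)+V(\nu)/(2\tau)$. If $\mub(\nu)=g_\tau(\z)$, the difference of the two sides is $D(\nu\|\pi_\z)$.
\item[(b)] The function $\x'\mapsto\|\z-\x'\|^2/(2\tau)+f_\tau(\x')$ is closed and convex. Its unique minimizer is $g_\tau(\z)$, and its minimum is $-\log Z_\tau(\z)$.
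\item[(c)] If $f_\tau(\x')<\infty$, there are $\z_l\in\mathbb Q^n$ with $g_\tau(\z_l)\to\x'$ and $f_\tau(g_\tau(\z_l))\to f_\tau(\x')$.
\end{itemize}
Consequently $F^*_\tau=\inf_\nu F_\tau(\nu)$ and $F^*=\inf_\tau F_\tau^*$.
\end{lemma}
\begin{IEEEproof}
For every $\nu$ and $\z$, the definition of $\pi_\z$ gives
\begin{equation}\label{eq:ident}
 D(\nu\|\pi)+\frac{V(\nu)}{2\tau}=D(\nu\|\pi_\z)-\log Z_\tau(\z)-\frac{\|\z-\mub(\nu)\|^2}{2\tau}.
\end{equation}
Dropping $D(\nu\|\pi_\z)$ and maximizing over $\z$ proves the inequality in (a). Applying that inequality to $\nu=\pi_\z$ shows that the supremum defining $f_\tau(g_\tau(\z))$ is attained at $\z$. With \eqref{eq:ident}, this proves the rest of (a).

The function $\Lambda(\hb)=\log\int e^{\langle\hb,\x'\rangle-\|\x'\|^2/(2\tau)}\pi(d\x')$ is finite, smooth and convex, and $\nabla\Lambda(\z/\tau)=g_\tau(\z)$. By \eqref{eq:f}, $f_\tau(\x')=\Lambda^*(\x')-\|\x'\|^2/(2\tau)$, where $\Lambda^*$ is the convex conjugate. This gives (b). The range of $\nabla\Lambda$ contains the relative interior of the domain of $\Lambda^*$, and $\Lambda^*$ is continuous along any segment from that relative interior to a point of its domain~\cite[Thms.~7.5, 23.4, 23.5]{Rock}. This gives (c) with real $\z_l$. Rational $\z_l$ suffice because $g_\tau$ and $f_\tau\circ g_\tau$ are continuous. The last claim follows from (a), (c) and \eqref{eq:lin}.
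\end{IEEEproof}

\section{A Kraft Inequality}\label{app:kraft}

We use the following form of Gordon's inequality~\cite[Lemma~3.1]{Gordon}. Let $\eb_1,\ldots,\eb_J\in\R^d$ be unit vectors and $b_1,\ldots,b_J\in\R$. Let $\G\in\R^{m\times d}$, $\hb\in\R^m$, $\ab\in\R^d$ and $\zeta\in\R$ have independent standard Gaussian entries. Then for all $t$,
\begin{equation}\label{eq:gordon}
 \Pr\Big(\min_j\{\|\G\eb_j\|+\zeta+b_j\}\ge t\Big)\ge\Pr\Big(\min_j\{\|\hb\|-\langle\ab,\eb_j\rangle+b_j\}\ge t\Big).
\end{equation}
For any $f:\R^n\to(-\infty,\infty]$, define
\[
 W_\tau(f)=(2\pi\tau)^{-n/2}\int_{\R^n}\sup_{\x'}e^{-\|\z-\x'\|^2/(2\tau)-f(\x')}\,d\z .
\]
By Lemma~\ref{lem:f}(b), $W_\tau(f_\tau)=(2\pi\tau)^{-n/2}\int Z_\tau=1$.

\begin{lemma}\label{lem:kraft}
For every such $f$ and every $\tau>0$,
\[
 (2\pi\sigma^2)^{-m/2}\,\E_\A\int_{\R^m}\sup_{\x'}e^{-\|\y-\A\x'\|^2/(2\sigma^2)-f(\x')}\,d\y\le\sqrt2\,e^{c_\tau}\,W_\tau(f).
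\]
\end{lemma}
\begin{IEEEproof}
Let $\lambda=\sqrt{m/\tau}$ and $K=\int_{\R^m}e^{-\lambda\|\y\|}d\y$. We first show that
\begin{equation}\label{eq:sqrt}
 \E_\A\int\sup_{\x'}e^{-\lambda\|\y-\A\x'\|-f(\x')}\,d\y\le K\,W_\tau(f).
\end{equation}
The suprema on both sides are unchanged if $(\x',f(\x'))$ is restricted to a countable dense subset of the graph of $f$. By monotone convergence, we may thus assume that $f$ is finite only at $\x_1,\ldots,\x_J$.

Fix $L>0$. In \eqref{eq:gordon} take $d=n+1$ and
\[
 c=\lambda L,\qquad b_j=\frac{f(\x_j)}c,\qquad \eb_j=\frac{(\x_j/\sqrt m,\ L)}{\sqrt{L^2+\|\x_j\|^2/m}} .
\]
Integrating the decreasing function $t\mapsto e^{-ct}$ against the two laws gives
\begin{equation}\label{eq:exp}
 \E\max_je^{-c\|\G\eb_j\|-f(\x_j)}\le\E\,e^{-c\|\hb\|}\cdot\E\max_je^{c\langle\ab,\eb_j\rangle-c^2/2-f(\x_j)} .
\end{equation}
Write $\G=[\sqrt m\,\A,\ -\y/L]$ with $\y\sim\mathcal N(0,L^2\Id)$ independent of $\A$. Then $c\|\G\eb_j\|\le\lambda\|\y-\A\x_j\|$, so the left side of \eqref{eq:exp} is at least
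\[
 (2\pi L^2)^{-m/2}\,\E_\A\int e^{-\|\y\|^2/(2L^2)}\max_je^{-\lambda\|\y-\A\x_j\|-f(\x_j)}\,d\y .
\]
The first factor on the right of \eqref{eq:exp} is at most $(2\pi L^2)^{-m/2}K$. The second equals $\int\max_je^{-f(\x_j)}\phi(\ab-c\eb_j)\,d\ab$, where $\phi$ is the standard Gaussian density on $\R^{n+1}$. This integral is unchanged by a common translation of the centers $c\eb_j$, and it is continuous in them. As $L\to\infty$ we have $c\eb_j-(\mathbf 0,c)\to(\x_j/\sqrt\tau,0)$, so the integral tends to $W_\tau(f)$. Multiplying \eqref{eq:exp} by $(2\pi L^2)^{m/2}$ and letting $L\to\infty$ proves \eqref{eq:sqrt}.

The remainder in Stirling's formula is decreasing, so
\[
 K=\frac{m!\,\pi^{m/2}}{\lambda^m\,\Gamma(m/2+1)}\le\sqrt2\,(2\pi\tau/e)^{m/2}.
\]
The lemma now follows from \eqref{eq:sqrt} and the inequality $r^2/(2\sigma^2)\ge\lambda r-m\sigma^2/(2\tau)$.
\end{IEEEproof}

\begin{lemma}\label{lem:code}
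For any prior, let $\bar F=F^*+2\log(2+2F^*/\sqrt m)$, regarded as a function of $(\A,\y)$. Then
\[
 (2\pi\sigma^2)^{-m/2}\,\E_\A\int e^{-\bar F(\A,\y)}d\y\le3 .
\]
Consequently, let $\y'$ have any conditional density $p'(\cdot\mid\A)$, and put $U'=-\log p'(\y'\mid\A)-\frac m2\log(2\pi\sigma^2)$. Then $\E\,e^{U'-\bar F(\A,\y')}\le3$. If moreover $U'/m\to h'$ in probability, then
\begin{equation}\label{eq:mismatch}
 F^*(\A,\y')\ge mh'-o_P(m).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:grid}, every $\nu$ satisfies
\[
 \frac{e^{-F(\nu)}}{(2+2F(\nu)/\sqrt m)^2}\le e^{1/4}\sum_{k\ge0}\frac{e^{-F^*_{\tau_k}}}{(k+1)^2}.
\]
The supremum of the left side over $\nu$ is $e^{-\bar F}$. Apply Lemma~\ref{lem:kraft} with $f=f_{\tau_k}$ to each term, and use $e^{1/4}\sqrt2\sum_{k\ge1}k^{-2}<3$. This proves the first claim. The second follows by writing the expectation as an integral against $p'$. Markov's inequality then gives $\bar F\ge U'-O_P(1)$. On the event $F^*\le mh'$ we have $\bar F\le F^*+O(\log m)$, which proves \eqref{eq:mismatch}.
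\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:tapa}]
We have
\[
 (U-F^*)_+\le\log(1+e^{U-\bar F})+2\log(2+2U/\sqrt m).
\]
Take expectations and use Jensen's inequality, Lemma~\ref{lem:code} and \eqref{eq:EU}.
\end{IEEEproof}

\section{Construction of a Trial Measure}\label{app:trial}

The posterior itself is a poor choice of $\nu$ in \eqref{eq:F}, because its relative entropy is too large. We use instead the law of $\x$ given a moderate number of posterior samples. It has nearly the same mean and variance as the posterior, but it retains little information about $\A$.

\begin{lemma}\label{lem:trial}
Let $n\le\beta m$. On an extension of the probability space there are random elements $\Obs$ and $T$ such that $\Obs$ includes $(\A,\y)$, $T$ is independent of $\x$ given $\Obs$, and the conditional law $\nu_T$ of $\x$ given $T$ satisfies
\begin{align}
 \E F(\nu_T)&\le\E U+C(1+P/\sigma^2)\,m^{5/6},\label{eq:trial1}\\
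 \E\big\|\mub(\nu_T)-\E[\x\mid\Obs]\big\|^2&\le C(\sigma^2+P)\,m^{2/3}.\label{eq:trial2}
\end{align}
Here and in the proof, $C$ denotes constants depending only on $\beta$.
\end{lemma}
\begin{IEEEproof}
By scaling, take $\sigma=1$. Suppose first that $N-1\le\|\x\|<N$ almost surely, for an integer $N\ge1$, and let $R=N^2/m$. Then $\|\x\|^2/m$ is at most $R$ and lies in an interval of length at most $(1+R)/\sqrt m$. Put $I=I(\x;\A,\y)\le mR/2$ and
\[
 \epsilon=m^{-1/6},\qquad\ell=\lceil\epsilon^{-2}\rceil,\qquad k=\lceil\epsilon^{-3}\rceil .
\]

\emph{Step 1: Side information.} Let $\xib=\sqrt{s/m}\,\x+\mathbf v$, with $\mathbf v$ an independent standard Gaussian vector, and let $\Obs=(\A,\y,\xib)$. Put $\mub=\E[\x\mid\Obs]$ and $\Sigma=\mathrm{cov}(\x\mid\Obs)/m$. The standard formula for the derivative of the MMSE~\cite{PayaroP}, applied conditionally on $(\A,\y)$, is $\frac d{ds}\E\tr\Sigma=-\E\|\Sigma\|_F^2$. Since $0\le\tr\Sigma\le R$, we can fix $s\le\epsilon^{-5}/R$ such that
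\begin{equation}\label{eq:pin}
 \E\|\Sigma\|_F^2\le R^2\epsilon^5,\qquad I(\x;\Obs)\le I+sR/2\le I+\epsilon m/2 .
\end{equation}

\emph{Step 2: The mean.} Given $\Obs$, draw $\x^1,\ldots,\x^{\ell+k}$ from the conditional law of $\x$, independently of each other and of $\x$. Let
\[
 T=(\xib,\x^1,\ldots,\x^\ell),\qquad\mub_T=\E[\x\mid T]=\E[\mub\mid T],\qquad\db=(\mub-\mub_T)/\sqrt m .
\]
As an estimate of $\mub$, $\mub_T$ is at least as good as the average of $\x^1,\ldots,\x^\ell$. Hence
\begin{equation}\label{eq:d}
 \E\|\db\|^2\le\E\tr\Sigma/\ell\le R\epsilon^2 .
\end{equation}
Also $\|\db\|^2\le4R$, and $\Pr(\|\A\|>1+\sqrt\beta+t)\le e^{-mt^2/2}$. Therefore
\[
 \E\|\A\db\|^2\le(2+\sqrt\beta)^2R\epsilon^2+4R\,\E\big(\|\A\|^2-(2+\sqrt\beta)^2\big)_+\le CR\epsilon^2 .
\]
The two terms of $\w=(\y-\A\mub)-\A(\x-\mub)$ are orthogonal in $L^2$, so their second moments sum to $m$. Replacing $\mub$ by $\mub_T$ and using the triangle inequality,
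\begin{equation}\label{eq:fit}
 \E\|\y-\A\mub_T\|^2+\E\|\A(\x-\mub_T)\|^2\le m+C(1+R)\epsilon m .
\end{equation}

\emph{Step 3: The remaining samples are nearly orthogonal.} Let $\Q$ be the $n\times k$ matrix with columns $\qb_j=(\x^{\ell+j}-\mub)/\sqrt m$, and let $\B$ have columns $\qb_j+\db=(\x^{\ell+j}-\mub_T)/\sqrt m$. Put $b=\tr\Sigma$ and $b_T=V(\nu_T)/m$. For $j\ne j'$ we have $\E\langle\qb_j,\qb_{j'}\rangle^2=\E\|\Sigma\|_F^2$. On the diagonal,
\[
 \|\qb_j\|^2-b=\frac{\|\x^{\ell+j}\|^2-\E[\|\x\|^2\mid\Obs]}m-\frac{2\langle\qb_j,\mub\rangle}{\sqrt m}
\]
has second moment at most $2(1+R)^2/m+8R\,\E\|\Sigma\|_F$. By \eqref{eq:pin},
\[
 \E\|\Q^T\Q-b\Id\|_F^2\le Ck(1+R)^2\epsilon^2 .
\]
The nuclear norm of a $k\times k$ matrix satisfies $\|\cdot\|_*\le\sqrt k\,\|\cdot\|_F$. In addition,
\begin{gather*}
 \|\B^T\B-\Q^T\Q\|_*\le\|\B-\Q\|_F(\|\B\|_F+\|\Q\|_F)\le4k\sqrt R\,\|\db\|,\\
 |b-b_T|\le(1+R)/\sqrt m+2\sqrt R\,\|\db\|,
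\end{gather*}
where the second bound comes from writing each variance as a second moment minus a squared mean. With \eqref{eq:d}, these give $\E\|\B^T\B-b_T\Id\|_*\le Ck(1+R)\epsilon$. Since $\log(1+\cdot)$ is 1-Lipschitz on $[0,\infty)$,
\begin{equation}\label{eq:det}
 \frac1k\,\E\log\det(\Id+\B^T\B)\ge\E\log(1+b_T)-C(1+R)\epsilon .
\end{equation}

\emph{Step 4: Information.} For a fixed matrix $\B$, we have $\E_\A\exp(-\frac m2\|\A\B\|_F^2)=\det(\Id+\B^T\B)^{-m/2}$. The Donsker--Varadhan inequality therefore gives
\begin{equation}\label{eq:dv}
 I(\A;\B)\ge\frac m2\E\log\det(\Id+\B^T\B)-\frac k2\E\|\A(\x-\mub_T)\|^2 .
\end{equation}
Here we used that $(\Obs,T,\x^{\ell+j})$ has the law of $(\Obs,T,\x)$. On the other hand, $\B$ is a function of $(T,\x^{\ell+1},\ldots,\x^{\ell+k})$, and mutual information is subadditive over conditionally independent outputs. Thus
\begin{align*}
 I(\A;\B)&\le I(\A,\y;\xib)+\ell\,I(\A,\y;\x\mid\xib)+k\,I(\A,\y;\x\mid T)\\
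 &\le\ell I+k\,I(\A,\y;\x\mid T),
\end{align*}
because $I(\A,\y;\xib)+I(\A,\y;\x\mid\xib)=I$. Now $\ell I/k\le R\epsilon m$. Combining this with \eqref{eq:det} and \eqref{eq:dv},
\begin{equation}\label{eq:gain}
 I(\A,\y;\x\mid T)\ge\frac m2\E\log(1+b_T)-\frac12\E\|\A(\x-\mub_T)\|^2-C(1+R)\epsilon m .
\end{equation}
By the chain rule and the conditional independence of $\x$ and $T$,
\[
 \E D(\nu_T\|\pi)=I(\x;T)=I(\x;\Obs)-I(\A,\y;\x\mid T).
\]
Substitute this into \eqref{eq:F} and use \eqref{eq:pin} and \eqref{eq:gain}. The terms $\log(1+b_T)$ cancel, and \eqref{eq:fit} leaves
\[
 \E F(\nu_T)\le I+\frac m2+C(1+R)\epsilon m .
\]

\emph{Step 5: General priors.} Let $N=\lfloor\|\x\|\rfloor+1$. Perform the construction conditionally on $N$, and include $N$ in both $\Obs$ and $T$. Measuring relative entropy against $\pi$, rather than against its conditional version, adds on average the entropy of $N$, which is at most $1+\log\E N$. Moreover, $I(\x;\A,\y\mid N)\le I(\x;\A,\y)$ and $\E N^2/m\le2P+2$. Averaging over $N$ and using \eqref{eq:EU} gives \eqref{eq:trial1}. Averaging \eqref{eq:d} gives \eqref{eq:trial2}.
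\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:tapb}]
Write $|U-F^*|=(F^*-U)+2(U-F^*)_+$. Use $F^*\le F(\nu_T)$, \eqref{eq:trial1} and \eqref{eq:tapa}.
\end{IEEEproof}

The same bounds show that, for fixed $P$ and $\sigma$,
\begin{equation}\label{eq:trialopt}
 \E\,[F(\nu_T)-F^*]=O(m^{5/6}).
\end{equation}

\section{Location of Near-Minimizers}\label{app:loc}

Assumptions~\ref{as:conc} and~\ref{as:reg} are in force in this appendix and the next. By \eqref{eq:energy}, there is a $t_0>0$ with $\log\E\,e^{t_0\|\x\|^2}=O(m)$. It follows that $\E\|\x\|^4=O(m^2)$ and, by the Donsker--Varadhan inequality, that
\begin{equation}\label{eq:second}
 \int\|\x'\|^2\nu(d\x')\le C\big(D(\nu\|\pi)+m\big)\quad\text{for all }\nu .
\end{equation}
From now on, $C$ denotes constants independent of $n$. Applying \eqref{eq:levy} to the norm also gives $\|\x\|^2=\E\|\x\|^2+o_P(m)$.

\begin{lemma}\label{lem:conc}
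At every fixed noise level, $(U-\E U)/m\to0$ in probability.
\end{lemma}
\begin{IEEEproof}
If $\nu$ is the posterior, then $U=D(\nu\|\pi)+\int\|\y-\A\x'\|^2\nu(d\x')/(2\sigma^2)$. So the posterior second moments of $\y-\A\x'$ and of $\x'$ are at most $CU$ and $C(U+m)$, respectively. Regard $U$ as a function of $\x$ and of the standard Gaussian array $\G=(\sqrt m\,\A,\w/\sigma)$. Differentiating \eqref{eq:U} and applying Cauchy--Schwarz,
\[
 \|\nabla_\G U\|^2\le CU(m+U+\|\x\|^2)/m,\qquad\|\nabla_\x U\|^2\le C\|\A\|^2U .
\]
Hence $S=\log(1+U/m)$ satisfies $\|\nabla_\G S\|^2\le C(1+\|\x\|^2/m)/m$ and $\|\nabla_\x S\|\le C\|\A\|/\sqrt m$. The Gaussian Poincar\'e inequality gives $\E\var(S\mid\x)=O(1/m)$. The function $\E[S\mid\x]$ is $(C/\sqrt m)$-Lipschitz, so \eqref{eq:levy} gives $S-\E S\to0$ in probability. Finally, Jensen's inequality yields $U\le\int\|\y-\A\x'\|^2\pi(d\x')/(2\sigma^2)$, so $U/m$ is bounded in $L^2$. The claim follows.
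\end{IEEEproof}

Let $h=i(\sigma)+\frac12$. By Lemma~\ref{lem:conc}, \eqref{eq:EU} and Theorem~\ref{thm:tap}, both $U/m$ and $F^*/m$ tend to $h$ in probability. Call a sequence of random measures $\nu$ \emph{near-optimal} if $F(\nu)\le F^*+o_P(m)$. Such measures may depend on $\x$ and on further randomness.

\begin{lemma}\label{lem:loc}
We have $\eta\ne0$, and every near-optimal $\nu$ satisfies
\begin{align}
 \langle\x,\x-\mub(\nu)\rangle&=m(\tau_*-\sigma^2)+o_P(m),\label{eq:loc1}\\
 \|\mub(\nu)\|^2+V(\nu)&\le\|\x\|^2+o_P(m).\label{eq:loc2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Write $\mub=\mub(\nu)$ and $\rb=\y-\A\mub$. All three terms of $F(\nu)$ are nonnegative, so $\|\rb\|=O_P(\sqrt m)$ and, by \eqref{eq:second}, $\|\mub\|=O_P(\sqrt m)$.

Consider perturbed data $(\A_\theta,\y_\theta)$, equal to $(\A,\y)$ at $\theta=0$, with two properties. First, for each small fixed $\theta$,
\[
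 F^*(\A_\theta,\y_\theta)\ge m\,h(\theta)-o_P(m),
\]
where $h(0)=h$ and $h(\cdot)$ is differentiable at $0$. Second, the residual $\rb_\theta=\y_\theta-\A_\theta\mub$ satisfies $\|\rb_\theta-\rb-\theta\dot\rb\|\le\theta^2O_P(\sqrt m)$, uniformly in $\theta$, for some $\dot\rb$ with $\|\dot\rb\|=O_P(\sqrt m)$. Only the residual term of \eqref{eq:F} depends on the data. Evaluating the perturbed functional at $\nu$ thus gives
\[
 h+\theta\,\frac{\langle\rb,\dot\rb\rangle}{m\sigma^2}+\theta^2O_P(1)\ge h(\theta)-o_P(1).
\]
Use both signs of $\theta$, let $n\to\infty$, and then let $\theta\to0$. We obtain
\begin{equation}\label{eq:tangent}
 \frac{\langle\rb,\dot\rb\rangle}{m\sigma^2}\to h'(0)\quad\text{in probability.}
\end{equation}
We apply this to three perturbations.

\emph{Scaling the noise.} Let $\A_\theta=\A$ and $\y_\theta=\A\x+(1+\theta)\w$. By Lemma~\ref{lem:conc} at noise level $(1+\theta)\sigma$, and by \eqref{eq:mismatch}, we may take $h(\theta)=i((1+\theta)\sigma)+\frac12+\log(1+\theta)$. Hence $\langle\rb,\w\rangle/(m\sigma^2)\to\eta$.

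\emph{Scaling the observation.} Let $\A_\theta=\A$ and $\y_\theta=(1+\theta)\y$. By \eqref{eq:mismatch} we may take $h(\theta)=h+\log(1+\theta)$. Hence $\langle\rb,\y\rangle/(m\sigma^2)\to1$, and so $\langle\rb,\A\x\rangle/(m\sigma^2)\to1-\eta$.

\emph{Rotating the noise into the matrix.} Let $\eb=\x/\|\x\|$ (any fixed unit vector if $\x=0$) and $\ab=\sqrt m\,\A\eb$. Given $\x$, the vectors $\ab$ and $\w/\sigma$ are independent standard Gaussian vectors, independent of $\A(\Id-\eb\eb^T)$. Put
\begin{gather*}
 \ab_\theta=\ab\cos\theta+(\w/\sigma)\sin\theta,\qquad\w_\theta=\w\cos\theta-\sigma\ab\sin\theta,\\
 \A_\theta=\A+(\ab_\theta-\ab)\eb^T/\sqrt m,\qquad\y_\theta=\A_\theta\x+\w_\theta .
\end{gather*}
The law of the data does not depend on $\theta$, so we may take $h(\theta)=h$. With $\alpha=\langle\eb,\x-\mub\rangle/\sqrt m=O_P(1)$,
\[
 \rb_\theta=\rb+\alpha(\ab_\theta-\ab)+\w_\theta-\w,\qquad\dot\rb=\alpha\w/\sigma-\sigma\ab .
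\]
Multiplying \eqref{eq:tangent} by $\sigma\|\x\|/\sqrt m$ gives
\[
 \frac{\langle\x,\x-\mub\rangle}m\cdot\frac{\langle\rb,\w\rangle}{m\sigma^2}-\sigma^2\,\frac{\langle\rb,\A\x\rangle}{m\sigma^2}\to0 .
\]

The three limits together show that $\eta\langle\x,\x-\mub\rangle/m\to\sigma^2(1-\eta)$. Near-optimal measures exist by \eqref{eq:trialopt}, so this rules out $\eta=0$. It also proves \eqref{eq:loc1}.

For \eqref{eq:loc2} we perturb the postulated prior. For $0<t\le t_0$, let $M_t=\E\,e^{t\|\x\|^2}$. Replacing $\pi$ by $e^{t\|\x'\|^2}\pi(d\x')/M_t$ in \eqref{eq:F} changes $F(\nu)$ to
\[
 F(\nu)-t\big(\|\mub\|^2+V(\nu)\big)+\log M_t .
\]
By \eqref{eq:mismatch}, applied to the new prior and the original data, this is at least $mh-o_P(m)$. Hence $\|\mub\|^2+V(\nu)\le t^{-1}\log M_t+o_P(m)$. Let $t\downarrow0$ and use \eqref{eq:energy}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

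Put $\Delta=\tau_*-\sigma^2$.

\emph{Step 1: The variance of the trial measure.} By \eqref{eq:trialopt}, $\nu_T$ is near-optimal. Write $\mub_T=\E[\x\mid T]$. By \eqref{eq:loc1}, $\langle\x,\x-\mub_T\rangle/m\to\Delta$ in probability. The convergence also holds in $L^1$, because $\E\|\mub_T\|^4\le\E\|\x\|^4=O(m^2)$. Taking conditional expectations given $T$,
\begin{equation}\label{eq:VT}
 V(\nu_T)/m\to\Delta\quad\text{in }L^1 .
\end{equation}
In particular $\Delta\ge0$, which means that $0<\eta\le1$. Since $T$ is independent of $\x$ given $\Obs$, \eqref{eq:trial2} gives
\[
 \E V(\nu_T)=\E\big\|\x-\E[\x\mid\Obs]\big\|^2+o(m).
\]
As $\Obs$ includes $(\A,\y)$, we conclude that
\begin{equation}\label{eq:lower}
 \MMSE\ge\E\big\|\x-\E[\x\mid\Obs]\big\|^2=m\Delta+o(m).
\end{equation}

\emph{Step 2: The choice of $\tau$.} Both choices in part (b) satisfy
\begin{equation}\label{eq:adm}
 F^*_\tau\le F^*+o_P(m),\qquad\tau\ge\tau_*-o_P(1).
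\end{equation}
For deterministic $\tau\to\tau_*$, this holds because $F_\tau(\nu_T)=F(\nu_T)+o_P(m)$ by \eqref{eq:lin} and \eqref{eq:VT}. For $\hat\tau$, the first bound holds because $F^*\le\min_jF^*_{\tau_j}\le F^*+\frac14$ by \eqref{eq:grid}. By \eqref{eq:grid} and \eqref{eq:trialopt}, the grid point $\tau_{k(\nu_T)}$ belongs to the set in \eqref{eq:tauhat} with probability tending to one. On that event $\hat\tau\ge\tau(\nu_T)$, so the second bound follows from \eqref{eq:VT}.

\emph{Step 3: The error of $\xh$.} By Lemma~\ref{lem:f}(a) and (c), we can choose $\z\in\mathbb Q^n$, measurably in $(\A,\y)$, such that $\hat\nu=\pi_\z$ and its mean $\hat\mub$ satisfy
\[
 \|\hat\mub-\xh\|\le1,\qquad F_\tau(\hat\nu)\le F^*_\tau+\delta_nm+1 .
\]
By \eqref{eq:lin} and \eqref{eq:adm}, $\hat\nu$ is near-optimal and $\omega(\tau(\hat\nu)/\tau)\to0$ in probability. Therefore $V(\hat\nu)\ge m\Delta-o_P(m)$. Lemma~\ref{lem:loc} now gives
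\begin{align*}
 \|\x-\hat\mub\|^2&=2\langle\x,\x-\hat\mub\rangle+\|\hat\mub\|^2-\|\x\|^2\\
 &\le2m\Delta-V(\hat\nu)+o_P(m)\le m\Delta+o_P(m).
\end{align*}
To take expectations, compare with the trial measure $\pi$, using the grid point $\sigma^2$ when $\tau=\hat\tau$. This shows that $F^*_\tau\le C(m+\|\y-\A\E\x\|^2)$. By \eqref{eq:second}, the same bound holds for $\|\hat\mub\|^2$. So $\|\x-\hat\mub\|^2/m$ is bounded in $L^2$, and
\begin{equation}\label{eq:upper}
 \E\|\x-\xh\|^2\le m\Delta+o(m).
\end{equation}

Estimators as in part (b) exist, for example with $\delta_n=1/m$, by Lemma~\ref{lem:f}(c). Thus \eqref{eq:lower} and \eqref{eq:upper} give $\MMSE/m\to\Delta$, which is part (a). Since $\xh$ is a function of $(\A,\y)$,
\[
 \E\|\xh-\xm\|^2=\E\|\xh-\x\|^2-\MMSE=o(m),
\]
which is part (b). \hfill\IEEEQED

\section{Proof of the Decoupling Property}\label{app:iid}

\begin{lemma}\label{lem:examples}
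Assumption~\ref{as:conc} holds in each of the following cases:
\begin{itemize}
\item[(i)] the components of $\x$ are i.i.d.\ with a fixed sub-Gaussian law;
\item[(ii)] they form a fixed irreducible aperiodic Markov chain on a finite subset of $\R$;
\item[(iii)] $\x$ is the image of a standard Gaussian vector under an $O(1)$-Lipschitz map, and $\E\|\x\|^2=O(m)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
In case (i), \eqref{eq:energy} holds because $\log\E\,e^{tx^2}$ has derivative $\E x^2$ at $t=0$. For \eqref{eq:levy}, clip the components to $[-M,M]$. This changes a 1-Lipschitz $\psi$ by at most $(n\E[x^2;|x|>M])^{1/2}$ in $L^1$, so it suffices to treat bounded components. On $[-M,M]^n$ we have $|\psi(\x)-\psi(\x')|\le2M\sqrt{d_H(\x,\x')}$, where $d_H$ is Hamming distance. By the bounded differences inequality, the mean Hamming distance to any set of probability at least $1/2$ is $O(\sqrt n)$. Apply this to the sets where $\psi$ is at most, and at least, its median. The mean deviation of $\psi$ from its median is then $O(Mn^{1/4})$.

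In case (ii), Hamming-Lipschitz functions satisfy the same sub-Gaussian concentration~\cite{Marton}. This gives \eqref{eq:levy} as before, and it gives \eqref{eq:energy} when applied to $\|\x\|^2$. In case (iii), both conditions follow from Gaussian concentration applied to $\psi(\x)$ and to $\|\x\|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:iid}]
By \eqref{eq:fix}, the minimizers in \eqref{eq:replica} stay in a compact set, locally uniformly in $\sigma$. Since $\sigma\partial_\sigma\Phi=\sigma^2/\tau-1$, the envelope theorem shows that $i$ is differentiable at $\sigma$ exactly when the minimizer is unique. In that case the minimizer equals $\sigma^2/\eta$, so the two definitions of $\tau_*$ agree. Concavity of $i$ in $1/\sigma^2$ leaves at most countably many exceptional $\sigma$. Part (a) now follows from Lemma~\ref{lem:examples}, Theorem~\ref{thm:main} and \eqref{eq:fix}.

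For part (b), write $\tau=\tau_*$. By \eqref{eq:lower} and Theorem~\ref{thm:main}(a), $\E\|\E[\x\mid\Obs]-\xm\|^2=o(n)$. With \eqref{eq:trial2} and part (a), this gives $\E\|\mub_T-\xh\|^2=o(n)$. It therefore suffices to prove (b) for the components $\mu_j$ of $\mub_T$. By Lemma~\ref{lem:f}(a) and Step~2 of Appendix~\ref{app:main},
\begin{equation}\label{eq:sandwich}
 F^*\le H_\tau(\mub_T)+c_\tau\le F_\tau(\nu_T)\le F^*+o_P(n).
\end{equation}

We first find the empirical distribution of the $\mu_j$. Let $\psi:\R\to\R$ be bounded and continuous, and let $w(t)$ be the one-dimensional integral $W_\tau(f_\tau-t\psi)$. For each fixed $z'$, Lemma~\ref{lem:f}(b) gives
\[
 \sup_{x'}\Big[-\frac{(z'-x')^2}{2\tau}-f_\tau(x')+t\psi(x')\Big]=\log Z_\tau(z')+t\psi(g_\tau(z'))+o(t),
\]
because the approximate minimizers of a closed convex function with a unique minimizer converge to it. The left side differs from $\log Z_\tau(z')$ by at most $|t|\sup|\psi|$. By dominated convergence, $\log w(t)=t\,\E\psi(g_\tau(z))+o(t)$. Now apply Lemma~\ref{lem:kraft} to the regularizer $\sum_j(f_\tau-t\psi)(x_j')$. As in Lemma~\ref{lem:code}, Markov's inequality gives
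\[
 H_\tau(\mub_T)+c_\tau-t\sum_j\psi(\mu_j)+n\log w(t)\ge U-O_P(1).
\]
By \eqref{eq:sandwich} and Theorem~\ref{thm:tap}, $\frac tn\sum_j\psi(\mu_j)\le\log w(t)+o_P(1)$. Letting $t\to0$ from both sides,
\begin{equation}\label{eq:marg}
 \frac1n\sum_j\psi(\mu_j)\to\E\psi(g_\tau(z))\quad\text{in probability.}
\end{equation}

Next we find the conditional law of $x_j$. The scalar denoiser $g_\tau$ is a homeomorphism from $\R$ onto an open interval $\mathcal J$. Let $\nu_j$ be the $j$th marginal of $\nu_T$. Relative entropy against a product measure is superadditive, so \eqref{eq:sandwich} gives
\[
 \sum_j\Big[D(\nu_j\|p_0)+\frac{V(\nu_j)}{2\tau}-f_\tau(\mu_j)\Big]\le o_P(n).
\]
By Lemma~\ref{lem:f}(a), each term is nonnegative. If $\mu_j\in\mathcal J$, the term equals $D(\nu_j\|\pi_{z_j})$ with $z_j=g_\tau^{-1}(\mu_j)$. Let $\varphi$ be bounded and continuous, and let $\psi$ be continuous with compact support in $\mathcal J$. Conditioning on $T$, and then using Pinsker's inequality and \eqref{eq:marg},
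\begin{align*}
 \frac1n\sum_j\E[\varphi(x_j)\psi(\mu_j)]
 &=\frac1n\sum_j\E\Big[\psi(\mu_j)\int\varphi\,d\nu_j\Big]\\
 &=\frac1n\sum_j\E\Big[\psi(\mu_j)\int\varphi\,d\pi_{z_j}\Big]+o(1)
 \ \to\ \E[\varphi(x)\psi(g_\tau(z))].
\end{align*}
This is vague convergence on $\R\times\mathcal J$ to a probability measure, and hence convergence in distribution.
\end{IEEEproof}

\end{document}
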